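\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Inscribing the dual in a simple polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gr\"unbaum and Shephard asked whether every convex polyhedron can be realized so that suitable points, one on each facet, span a polyhedron of the dual type. We show that the answer is yes for all simple polyhedra, and more generally when at most one vertex has degree greater than three. The proof builds the polyhedron and its dual together, by an induction that stays close to a degenerate configuration. We also show that for general polytopes the answer is no in every dimension $d\geq4$.
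\end{abstract}

\section{Introduction}

Let $P$ be a convex $d$-polytope with facets $F_v$, $v\in V$. Choose a point $q_v$ in the relative interior of each $F_v$, and let $Q$ be the convex hull of these points. We call $Q$ an \textbf{inscribed dual} of $P$ if the map $F_v\mapsto q_v$ extends to an inclusion-reversing bijection between the face lattices of $P$ and $Q$. The familiar example is the octahedron spanned by the centers of the facets of a cube.

For a less regular polytope, an arbitrary choice of points usually gives the wrong combinatorial type. This leads to the following question: Is every $3$-polytope combinatorially equivalent to one that has an inscribed dual? The problem goes back to Gr\"unbaum--Shephard~\cite{GS}, and it appears among the open problems in Chapter~4 of Ziegler's book~\cite{Ziegler}, to which we refer for background on polytopes.

If all facets of $P$ touch a sphere, then the points of contact span the polar of $P$, which is an inscribed dual. The combinatorial types that can be circumscribed in this way were characterized by Rivin~\cite{Rivin}. However, Steinitz~\cite{Steinitz} showed that many simple types are not among them. One example is obtained by cutting off all vertices of a tetrahedron, and Gonska--Ziegler~\cite{GZ} determined, in dual form, exactly which iterated truncations of a simplex can be circumscribed. Every type can be realized with its \emph{edges} tangent to a sphere (see~\cite{Schramm}), but the vertices of the polar then lie outside the polytope. Beyond the circumscribable types, the only case we know to have been treated is the truncated tetrahedron, for which we recall a positive solution attributed to Paffenholz.

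Our main result settles the problem for all simple polyhedra.

\begin{theorem}\label{T-main}
Every $3$-polytope with at most one vertex of degree greater than three is combinatorially equivalent to a polytope $P$ that has an inscribed dual $Q$. Moreover, $P$ and $Q$ can be chosen with integer vertices.
\end{theorem}

\begin{remark}
Theorem~\ref{T-main} covers Steinitz's truncated polyhedra and all their further truncations. It does not answer the question for $3$-polytopes with two or more vertices of higher degree. That case is left open (see Section~\ref{S-questions}).
\end{remark}

In higher dimensions the question has a negative answer. This follows quickly from a theorem of Below~\cite{Below} and Dobbins~\cite{Dobbins}.

\begin{theorem}\label{T-high}
For every $d\geq4$ there is a $d$-polytope such that no combinatorially equivalent polytope has an inscribed dual.
\end{theorem}

We deduce Theorem~\ref{T-main} from a statement about convex functions in the plane. A \textbf{marked disk} $D$ is a decomposition of a closed disk into polygonal cells, with a simple graph as $1$-skeleton, together with the following data:
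\begin{itemize}
\item a cell $f_0$, bounded by an induced cycle, such that all other cells are triangles;
\item an oriented edge of $f_0$ lying on $\partial D$, called the \emph{base}.
\end{itemize}
A \textbf{convex lift} of $D$ assigns a pair $(x_v,h_v)\in\R^2\times\R$ to each vertex $v$ so that:
\begin{itemize}
\item[\textbf{(l1)}] the points $x_v$ define a straight-line embedding of $D$ in which each cell, and also the whole disk, is a strictly convex polygon;
\item[\textbf{(l2)}] the numbers $h_v$ are the values at $x_v$ of a continuous function that is affine on each cell and has a strictly convex fold along each interior edge.
\end{itemize}
Throughout the paper we use the nondegenerate pairing
\[
\langle (X,Y),(X',Y')\rangle=YX'-XY'
\]
on $\R^2$. Given two convex lifts $(x_v,h_v)$ and $(y_v,\eta_v)$ of $D$, set
\begin{equation}\label{E-M}
M(u,v)=\eta_u+h_v-\langle x_v,y_u\rangle .
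\end{equation}
We say that the two lifts form a \textbf{conjugate pair} if:
\begin{itemize}
\item[\textbf{(m1)}] $M(v,v)=0$ for every vertex $v$;
\item[\textbf{(m2)}] $M(u,v)>0$ and $M(v,u)>0$ for every edge $[u,v]$.
\end{itemize}

\begin{theorem}\label{T-pair}
Every marked disk has a conjugate pair of convex lifts with rational coordinates.
\end{theorem}

Conditions \textbf{(m1)} and \textbf{(m2)} are a discrete form of Young's inequality for a convex function and its Legendre transform. In that setting $M$ is the Bregman divergence, and the two lifts correspond to the primal and dual Bregman triangulations of Boissonnat--Nielsen--Nock~\cite{BNN}. These triangulations differ in general, whereas we need both to be the prescribed $D$.

To prove Theorem~\ref{T-pair}, we add the vertices one at a time along the boundary, as in the canonical orderings of de Fraysseix--Pach--Pollack~\cite{FPP}. A single convex lift can be built in such an order by placing each new vertex high enough (compare Pak--Wilson~\cite{PW}). Here this is not possible, because \textbf{(m1)} fixes the sum of the two new heights. We therefore keep the boundary close to a degenerate state with three properties:
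\begin{itemize}
\item[$\langle\mathbf{d1}\rangle$] the slopes of the boundary edges are prescribed, with a shift by one edge between the two drawings;
\item[$\langle\mathbf{d2}\rangle$] the edge lengths increase rapidly in the first drawing and decrease rapidly in the second;
\item[$\langle\mathbf{d3}\rangle$] on the cell next to a boundary edge, the gradient of each lift is given by an endpoint of that edge in the other drawing.
\end{itemize}
After rescaling, both functions are then almost zero on the cells next to which the new vertex is attached. Any two positive heights will therefore preserve convexity across the old boundary, and the new vertex can be placed so that $\langle\mathbf{d1}\rangle$--$\langle\mathbf{d3}\rangle$ hold again.

Section~\ref{S-cones} derives Theorem~\ref{T-main} from Theorem~\ref{T-pair}, and Section~\ref{S-high} proves Theorem~\ref{T-high}. In Section~\ref{S-est} we make the degenerate state precise and collect the estimates we need. Theorem~\ref{T-pair} is proved in Section~\ref{S-proof}, and Section~\ref{S-questions} lists the remaining questions.

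\section{Inscribed duals from convex lifts}\label{S-cones}

In this section we assume Theorem~\ref{T-pair}. Take a polytope as in Theorem~\ref{T-main}, and let $G$ be the boundary complex of its dual, with vertex set $V$. Choose a $2$-face $f_0$ of $G$ such that all other $2$-faces are triangles, and choose an oriented edge of $f_0$. The other $2$-face containing this edge is a triangle, whose third vertex we denote by $\infty$. This triangle meets $f_0$ only in the chosen edge, so $\infty\notin f_0$.

Remove $\infty$ from $G$, together with all edges and triangles containing it. The boundary of a $2$-face of a polytope is an induced cycle, so what remains is a marked disk $D$. The complex $G$ is the union of $D$ and the cone from $\infty$ over $\partial D$.

\begin{lemma}\label{L-cone}
Let $(x_v,h_v)$ be a convex lift of $D$. Then the vectors
\[
(1,x_v,h_v)\quad (v\neq\infty),\qquad (0,0,1)\quad (v=\infty)
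\]
generate a pointed four-dimensional cone in $\R\times\R^2\times\R$ whose proper nonzero faces correspond to the faces of $G$.
\end{lemma}

\begin{proof}
The function in \textbf{(l2)} is convex on every segment that avoids the vertices, and hence convex by continuity. Since all folds are strict, its maximal domains of linearity are the cells of $D$. Its epigraph is thus a convex polyhedron with one facet above each cell and one vertical facet above each boundary edge. The cone in the statement is the closed cone over this epigraph. It meets $\{0\}\times\R^3$ only in the ray through $(0,0,1)$, and this ray belongs to exactly the vertical facets.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T-main} (assuming Theorem~\ref{T-pair})}]
Take a rational conjugate pair on $D$, and put
\[
\hat q_v=(1,x_v,h_v),\qquad \hat p_v=(1,y_v,\eta_v),\qquad \hat q_\infty=\hat p_\infty=(0,0,1).
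\]
Let $C_q$ and $C_p$ be the cones generated by the $\hat q_v$ and by the $\hat p_v$. By Lemma~\ref{L-cone}, both have the face structure of $G$. Consider the nondegenerate bilinear form
\[
B\big((s,y,\eta),(t,x,h)\big)=sh+\eta t-\langle x,y\rangle .
\]
For $u,v\neq\infty$ we have
\[
B(\hat p_u,\hat q_v)=M(u,v),\qquad B(\hat p_u,\hat q_\infty)=B(\hat p_\infty,\hat q_v)=1,\qquad B(\hat p_\infty,\hat q_\infty)=0 .
\]
Thus, for every $u\in V$, the functional $B(\hat p_u,\cdot)$ vanishes at $\hat q_u$ and is positive on the adjacent generators of $C_q$. Modulo $\hat q_u$, each of the other generators is a nonzero nonnegative combination of the adjacent ones. It follows that
\begin{equation}\label{E-slack}
B(\hat p_u,\hat q_u)=0,\qquad B(\hat p_u,\hat q_v)>0\quad\text{for all distinct } u,v\in V.
\end{equation}

The cone $K=\{z: B(\hat p_u,z)\geq0\text{ for all }u\in V\}$ is dual to $C_p$. The functional $\ell=\sum_u B(\hat p_u,\cdot)$ is positive on $K\setminus\{0\}$, and $C_q\subset K$ by~\eqref{E-slack}. Set
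\[
P=K\cap\{\ell=1\},\qquad Q=C_q\cap\{\ell=1\}.
\]
Then $Q$ is a $3$-polytope with boundary complex $G$ and vertices $q_v=\hat q_v/\ell(\hat q_v)$. The $3$-polytope $P$ has the dual type, with $v$ corresponding to the facet $F_v=P\cap\{B(\hat p_v,\cdot)=0\}$. By~\eqref{E-slack}, the point $q_v$ lies on $F_v$ and on no other facet, so it is in the relative interior of $F_v$. Hence $Q$ is an inscribed dual of $P$. All data are rational, so rational affine coordinates on $\{\ell=1\}$ followed by a dilation give integer vertices.
\end{proof}

\section{An obstruction in higher dimensions}\label{S-high}

We use the case of polygons of the following result of Below~\cite{Below}. Dobbins~\cite{Dobbins} gave another construction and applied it, in the same spirit as we do, to find a $4$-polytope without an antiprism.

\begin{theorem}[Below, Dobbins]\label{T-stamp}
Let $H$ be a $k$-polytope with algebraic vertex coordinates. There is a $(k+2)$-polytope $S$ with a distinguished face which, in every realization of $S$, is projectively equivalent to $H$ as a labelled polytope.
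\end{theorem}

\begin{proof}[\textbf{Proof of Theorem~\ref{T-high}}]
Let $H$ be the convex hexagon with vertices
\[
(0,0),\quad(\pm1,1),\quad(\pm2,4),\quad(0,5).
\]
The only conic through the first five points is the parabola $Y=X^2$, so no conic contains all six. Let $S$ be the $4$-polytope given by Theorem~\ref{T-stamp}, and let $S_d$ be the $(d-4)$-fold pyramid over $S$. Since $S$ is a face of $S_d$, every realization of $S_d$ has a distinguished face projectively equivalent to $H$. Label its vertices $1,\dots,6$.

Suppose that a polytope $P$ of the type dual to $S_d$ has an inscribed dual $Q$, with vertices $q_v$. Put the origin inside $P$, and let $p_v$ be the vertices of the polar $P^\circ$. Then $Q$ and $P^\circ$ are both realizations of $S_d$, with the same labelling, and
\begin{equation}\label{E-polar}
1-p_v\cdot q_v=0,\qquad 1-p_u\cdot q_v>0\quad (u\neq v).
\end{equation}
Their distinguished hexagons are projectively equivalent. So there is a linear map $A$, defined on the three-dimensional span $W$ of the vectors $z_i=(1,q_i)$, $1\leq i\leq6$, such that $Az_i=\lambda_i(1,-p_i)$ with $\lambda_i\neq0$. In either hexagon, any four vertices satisfy an affine relation, unique up to scale, whose signs alternate in cyclic order. Hence all $\lambda_i$ have the same sign, which we may take to be positive.

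By~\eqref{E-polar}, the quadratic form $z\mapsto Az\cdot z$ on $W$ vanishes at $z_1,\dots,z_6$ and is positive at $z_1+z_2$. Therefore $q_1,\dots,q_6$ lie on a conic, contrary to the choice of $H$.
\end{proof}

\section{Estimates along the contour}\label{S-est}

Let $D$ be a marked disk. Its \emph{contour} is the path $w_0,w_1,\dots,w_N$ obtained by deleting the base $[w_0,w_N]$ from $\partial D$. For $0\leq k<l\leq N$, we can attach a new vertex $v$ together with the triangles $[v,w_{j-1},w_j]$, $k<j\leq l$. This gives a marked disk with contour
\[
w_0,\dots,w_k,v,w_l,\dots,w_N,
\]
which we call the \emph{$(k,l)$-extension} of $D$. The next lemma is a small variant of the argument in~\cite{FPP}.

\begin{lemma}\label{L-peel}
Every marked disk is obtained from its cell $f_0$ by a sequence of extensions.
\end{lemma}

\begin{proof}
Suppose $D\neq f_0$. Call an interior edge a \emph{chord} if both its ends lie on $\partial D$. We first find a boundary vertex $v\notin f_0$ that belongs to no chord.

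Each chord cuts off a subdisk not containing $f_0$. If chords exist, choose one for which this subdisk is minimal. Since the graph is simple, the corresponding arc of $\partial D$ has an inner vertex $v$. Then $v\notin f_0$, and by minimality $v$ belongs to no chord. If there are no chords, any boundary vertex outside $f_0$ will do. Such a vertex exists, since $\partial f_0$ is an induced cycle different from $\partial D$.

All cells at $v$ are triangles, and the link of $v$ is a path whose inner vertices are interior to $D$. If the link is a single edge, this edge is not on $\partial D$, because $D$ has a cell not containing $v$. So the link meets $\partial D$ only in its two ends. Deleting $v$ therefore leaves a marked disk of which $D$ is an extension, and we conclude by induction.
\end{proof}

For $\theta\in\R$ put $e(\theta)=(1,\theta)$, so that
\begin{equation}\label{E-e}
\langle e(\theta),e(\theta')\rangle=\theta-\theta'.
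\end{equation}
We call a polygonal path \emph{convex} if its edge vectors are positive multiples of vectors $e(\theta)$ with strictly increasing $\theta$. A convex path with at least two edges lies below the segment joining its ends, and together they bound a strictly convex polygon.

Consider a conjugate pair on $D$ for which the contour is a convex path in both drawings. We abbreviate $x_{w_j}$ to $x_j$, and likewise for $y,h,\eta$. For $1\leq j\leq N$ write
\[
x_j-x_{j-1}=a_j\,e(\varphi_j),\qquad y_j-y_{j-1}=b_j\,e(\psi_j),\qquad a_j,b_j>0 .
\]
On the cell containing the edge $[w_{j-1},w_j]$, the two lifts are given by affine functions
\[
H_j(x)=\langle x,g_j\rangle+\mathrm{const},\qquad E_j(y)=\langle c_j,y\rangle+\mathrm{const},
\]
with $g_j,c_j\in\R^2$. The following definition is the precise form of $\langle\mathbf{d1}\rangle$--$\langle\mathbf{d3}\rangle$.

\begin{definition}\label{D-adapted}
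Let $\Theta=(\theta_0<\theta_1<\dots<\theta_N)$ and $0<\varepsilon<1$. A conjugate pair with convex contours is \textbf{$(\Theta,\varepsilon)$-adapted} if:
\begin{itemize}
\item[\textbf{(a1)}] $|\varphi_j-\theta_j|<\varepsilon$ and $|\psi_j-\theta_{j-1}|<\varepsilon$ for $1\leq j\leq N$;
\item[\textbf{(a2)}] $a_j/a_{j+1}<\varepsilon$ and $b_{j+1}/b_j<\varepsilon$ for $1\leq j<N$;
\item[\textbf{(a3)}] $|g_j-y_j|/b_j<\varepsilon$ and $|c_j-x_{j-1}|/a_j<\varepsilon$ for $1\leq j\leq N$.
\end{itemize}
\end{definition}

\begin{lemma}\label{L-limit}
Fix $\Theta$ and $0\leq k<l\leq N$. If $D$ has a rational $(\Theta,\varepsilon)$-adapted pair, then it has one with
\begin{equation}\label{E-normal}
x_k=0,\qquad y_l=0,\qquad h_k=0,\qquad a_l=1,\qquad b_{k+1}=1 .
\end{equation}
Along any sequence of such normalized pairs with $\varepsilon\to0$, we have:
\begin{itemize}
\item[$(i)$] $x_j\to0$ for $k\leq j<l$, and $x_l\to e(\theta_l)$;
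\item[$(ii)$] $y_j\to0$ for $k<j\leq l$, and $y_k\to-e(\theta_k)$;
\item[$(iii)$] $g_j,c_j\to0$ for $k<j\leq l$, and $h_j,\eta_j\to0$ for $k\leq j\leq l$;
\item[$(iv)$] $H_j\to0$ and $E_j\to0$ pointwise on $\R^2$ for $k<j\leq l$;
\item[$(v)$] $a_k\to0$ and $b_k\to\infty$ if $k>0$, while $a_{l+1}\to\infty$ and $b_{l+1}\to0$ if $l<N$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z\in\R^2$, $t\in\R$ and $\lambda,\mu>0$. We may replace the data $(x,h,y,\eta)$ at all vertices simultaneously by any one of
\[
\begin{gathered}
(x-z,\ h,\ y,\ \eta-\langle z,y\rangle),\qquad (x,\ h-\langle x,z\rangle,\ y-z,\ \eta),\\
(x,\ h-t,\ y,\ \eta+t),\qquad (\lambda x,\ \lambda\mu h,\ \mu y,\ \lambda\mu\eta).
\end{gathered}
\]
Each operation preserves convex lifts and multiplies $M$ by a positive constant. The vectors $c_j$ transform like the points $x_j$, and the vectors $g_j$ like the points $y_j$. Hence \textbf{(a1)}--\textbf{(a3)} are preserved. Applying the four operations in turn, with rational parameters, gives~\eqref{E-normal}.

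By \textbf{(a2)}, we have $a_j<\varepsilon$ for $j<l$ and $b_j<\varepsilon$ for $j>k+1$, while $a_{l+1}$ and $b_k$ exceed $1/\varepsilon$ when they are defined. Together with \textbf{(a1)}, this proves $(i)$, $(ii)$ and $(v)$.

For $k<j\leq l$ we have $a_j,b_j\leq1$, $x_{j-1}\to0$ and $y_j\to0$. So \textbf{(a3)} gives $g_j,c_j\to0$. Next, $h_k=0$ by~\eqref{E-normal}, and then $\eta_k=0$ by \textbf{(m1)}. The identities
\[
h_j-h_{j-1}=a_j\langle e(\varphi_j),g_j\rangle,\qquad \eta_j-\eta_{j-1}=b_j\langle c_j,e(\psi_j)\rangle
\]
complete the proof of $(iii)$. Finally, $(iv)$ follows from
\[
H_j(x)=h_j+\langle x-x_j,g_j\rangle,\qquad E_j(y)=\eta_j+\langle c_j,y-y_j\rangle . \qedhere
\]
\end{proof}

The last lemma concerns a single lift. We state it for $(x,h)$ and will apply it to $(y,\eta)$ as well.

\begin{lemma}\label{L-attach}
Take a convex lift of $D$ with convex contour. Let $D'$ be the $(k,l)$-extension of $D$ by a vertex $v$, and let $(x_v,h_v)$ satisfy:
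\begin{itemize}
\item[$(i)$] the contour of $D'$ is drawn as a convex path;
\item[$(ii)$] $x_v$ lies strictly below the line through $x_{j-1}$ and $x_j$ for $k<j\leq l$;
\item[$(iii)$] $h_v>H_j(x_v)$ for $k<j\leq l$;
\item[$(iv)$] $H'_{j+1}-H'_j$ has positive derivative in the direction $e(\varphi_{j+1})$ for $k<j<l$, where $H'_j$ is the affine function interpolating the heights at $v,w_{j-1},w_j$.
\end{itemize}
Then the extended data form a convex lift of $D'$.
\end{lemma}

\begin{proof}
By $(i)$, the new contour and the base bound a strictly convex polygon. In particular, $x_v$ is strictly on the inner side of every boundary edge of $D$ that remains on the boundary. By $(ii)$, it is strictly on the outer side of all the others. So the convex hull of $x_v$ and the old polygon is tiled by the old polygon and the new triangles, which gives \textbf{(l1)}.

For $k<j\leq l$, the function $H'_j-H_j$ vanishes on the edge $[w_{j-1},w_j]$ and is positive at $x_v$ by $(iii)$. For $k<j<l$, the function $H'_{j+1}-H'_j$ vanishes on the edge $[v,w_j]$ and is positive at $x_{j+1}$ by $(iv)$. Thus every new fold is strictly convex, which gives \textbf{(l2)}.
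\end{proof}

\section{Existence of conjugate pairs}\label{S-proof}

Theorem~\ref{T-pair} is contained in the following statement. The freedom to prescribe $\Theta$ is what makes the induction work.

\begin{proposition}\label{P-adapted}
Let $D$ be a marked disk with contour $w_0,\dots,w_N$. For every rational $\Theta=(\theta_0<\dots<\theta_N)$ and every $0<\varepsilon<1$, there is a rational $(\Theta,\varepsilon)$-adapted conjugate pair on $D$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L-peel}, it is enough to treat a single cell and to pass from a marked disk to an extension.

\medskip\noindent\textbf{Step 1. A single cell.}
Suppose $D=f_0$. For a small rational $t>0$ and $0\leq j\leq N$, set
\[
x_j=t^{2(N-j)}e(\theta_j),\qquad y_j=-t^{2j}e(\theta_j+t),\qquad h_j=0,\qquad \eta_j=t^{2N+1}.
\]
By~\eqref{E-M} and~\eqref{E-e},
\[
M(w_i,w_j)=t^{2N+1}+t^{2(N+i-j)}(\theta_j-\theta_i-t).
\]
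This is zero for $i=j$. For $i<j$ and small $t$, both terms are positive. For $i>j$, the second term is $O(t^{2N+2})$, so the sum is again positive. Furthermore,
\[
a_j=t^{2(N-j)}(1-t^2),\qquad b_j=t^{2j-2}(1-t^2),
\]
and $\varphi_j\to\theta_j$, $\psi_j\to\theta_{j-1}$ as $t\to0$. Both heights are constant, so $g_j=c_j=0$, and the two ratios in \textbf{(a3)} are $O(t^2)$. For small $t$ we therefore have a $(\Theta,\varepsilon)$-adapted pair.

\medskip\noindent\textbf{Step 2. Placing a new vertex.}
Assume the proposition for $D$, and let $D'$ be its $(k,l)$-extension by a vertex $v$. We are given $0<\varepsilon'<1$ and a rational sequence for the contour of $D'$, which we write as
\[
\Theta'=(\theta_0<\dots<\theta_k<\vartheta<\theta_l<\dots<\theta_N).
\]
Let $\delta$ be rational with $0<2\delta<\min\{1,\ \vartheta-\theta_k,\ \theta_l-\vartheta\}$, and put
\[
\alpha=\vartheta-\delta,\qquad \beta=\vartheta+\delta .
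\]
If $l>k+1$, choose rational numbers $\theta_{k+1}<\dots<\theta_{l-1}$ in $(\vartheta-\delta/2,\vartheta+\delta/2)$. In all cases we obtain an increasing sequence $\Theta=(\theta_0,\dots,\theta_N)$ with
\begin{equation}\label{E-gaps}
\theta_k<\alpha<\beta<\theta_l,\qquad
\theta_j-\alpha\geq\frac\delta2,\quad \beta-\theta_{j-1}\geq\frac\delta2\quad(k<j\leq l).
\end{equation}
Take rational $(\Theta,\varepsilon)$-adapted pairs on $D$ with $\varepsilon\to0$, normalized by~\eqref{E-normal}. Extend each of them by
\begin{equation}\label{E-new}
x_v=\delta\,e(\alpha),\qquad y_v=-\delta\,e(\beta),\qquad h_v=\eta_v=\delta^3 .
\end{equation}
We claim that the result is a $(\Theta',\varepsilon')$-adapted pair on $D'$, provided that first $\delta$ and then $\varepsilon$ are chosen small enough. Below, all limits are taken as $\varepsilon\to0$ with $\delta$ and $\Theta$ fixed, and they are computed from Lemma~\ref{L-limit}. The constants in $O(\delta)$ depend only on $\Theta'$.

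\medskip\noindent\textbf{Step 3. Conditions (m1) and (m2).}
We have $\langle x_v,y_v\rangle=\delta^2(\beta-\alpha)=2\delta^3$, so $M(v,v)=0$ holds exactly. On the new edges,
\[
\begin{aligned}
M(w_k,v)&\to\delta^3+\delta(\alpha-\theta_k), &\qquad M(w_j,v)&\to\delta^3\quad(k<j\leq l),\\
M(v,w_l)&\to\delta^3+\delta(\theta_l-\beta), &\qquad M(v,w_j)&\to\delta^3\quad(k\leq j<l).
\end{aligned}
\]
All these limits are positive by~\eqref{E-gaps}.

\medskip\noindent\textbf{Step 4. The new contour.}
The two new contour edges satisfy
\begin{equation}\label{E-edges}
\begin{aligned}
x_v-x_k&=\delta\,e(\alpha), &\qquad x_l-x_v&\to(1-\delta)\,e\Big(\frac{\theta_l-\delta\alpha}{1-\delta}\Big),\\
y_v-y_k&\to(1-\delta)\,e\Big(\frac{\theta_k-\delta\beta}{1-\delta}\Big), &\qquad y_l-y_v&=\delta\,e(\beta).
\end{aligned}
\end{equation}
Up to $O(\delta)$, the limiting slopes are $\vartheta,\theta_l$ in the first drawing and $\theta_k,\vartheta$ in the second. These are the values that \textbf{(a1)} prescribes for $\Theta'$. Every other contour edge keeps its slopes and its prescribed values. So \textbf{(a1)} holds for $D'$. Since $\Theta'$ is strictly increasing, both new contours are convex paths when $\delta$ and $\varepsilon$ are small.

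At $v$, both ratios in \textbf{(a2)} tend to $\delta/(1-\delta)$. At $w_k$ (if $k>0$) and at $w_l$ (if $l<N$), they tend to zero by Lemma~\ref{L-limit}$(v)$ and~\eqref{E-edges}. The remaining ratios are unchanged. Hence \textbf{(a2)} holds for $D'$.

\medskip\noindent\textbf{Step 5. Convexity of the two lifts.}
We check the hypotheses of Lemma~\ref{L-attach} for both lifts. Hypothesis $(i)$ was obtained in Step~4.

Let $k<j\leq l$. The line through $x_{j-1}$ and $x_j$ tends to the line $Y=\theta_jX$. The point $x_v=(\delta,\delta\alpha)$ is strictly below this line, because $\alpha<\theta_j$. The line through $y_{j-1}$ and $y_j$ tends to the line $Y=\theta_{j-1}X$. The point $y_v=(-\delta,-\delta\beta)$ is strictly below it, because $\beta>\theta_{j-1}$. This gives $(ii)$. Hypothesis $(iii)$ holds because $H_j(x_v)$ and $E_j(y_v)$ tend to zero, while $h_v=\eta_v=\delta^3$.

On the new triangle $[v,w_{j-1},w_j]$, write the linear parts of the two lifts as $\langle\cdot,g'_j\rangle$ and $\langle c'_j,\cdot\rangle$. They are determined by
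\[
\begin{aligned}
\langle e(\varphi_j),g'_j\rangle&=\langle e(\varphi_j),g_j\rangle, &\qquad \langle x_v-x_{j-1},g'_j\rangle&=h_v-h_{j-1},\\
\langle c'_j,e(\psi_j)\rangle&=\langle c_j,e(\psi_j)\rangle, &\qquad \langle c'_j,y_v-y_j\rangle&=\eta_v-\eta_j .
\end{aligned}
\]
These two linear systems converge to
\[
\begin{aligned}
\langle e(\theta_j),g\rangle&=0, &\qquad \delta\langle e(\alpha),g\rangle&=\delta^3,\\
\langle c,e(\theta_{j-1})\rangle&=0, &\qquad -\delta\langle c,e(\beta)\rangle&=\delta^3 ,
\end{aligned}
\]
which are nonsingular by~\eqref{E-gaps}. Therefore
\begin{equation}\label{E-grad}
g'_j\to-\frac{\delta^2}{\theta_j-\alpha}\,e(\theta_j),\qquad
c'_j\to\frac{\delta^2}{\beta-\theta_{j-1}}\,e(\theta_{j-1}).
\end{equation}
For $k<j<l$, it follows that
\[
\begin{aligned}
\langle e(\varphi_{j+1}),\,g'_{j+1}-g'_j\rangle&\to\frac{\delta^2(\theta_{j+1}-\theta_j)}{\theta_j-\alpha}>0,\\
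\langle c'_{j+1}-c'_j,\,e(\psi_{j+1})\rangle&\to\frac{\delta^2(\theta_j-\theta_{j-1})}{\beta-\theta_{j-1}}>0 .
\end{aligned}
\]
This is $(iv)$ for the two lifts. So both are convex lifts of $D'$, and by Step~3 they form a conjugate pair.

\medskip\noindent\textbf{Step 6. Condition (a3).}
An old edge that stays on the contour keeps its adjacent cell, so only the two new edges have to be considered. We use~\eqref{E-edges} and~\eqref{E-grad}.

The edge $[w_k,v]$ lies in the new triangle with index $k+1$. Its two ratios in \textbf{(a3)} tend to
\[
\frac1{1-\delta}\left|\delta\,e(\beta)-\frac{\delta^2}{\theta_{k+1}-\alpha}\,e(\theta_{k+1})\right|
\qquad\text{and}\qquad
\frac{\delta\,|e(\theta_k)|}{\beta-\theta_k}.
\]
The edge $[v,w_l]$ lies in the new triangle with index $l$. Its two ratios tend to
\[
\frac{\delta\,|e(\theta_l)|}{\theta_l-\alpha}
\qquad\text{and}\qquad
\frac1{1-\delta}\left|\frac{\delta^2}{\beta-\theta_{l-1}}\,e(\theta_{l-1})-\delta\,e(\alpha)\right| .
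\]
By~\eqref{E-gaps}, the denominators $\theta_{k+1}-\alpha$ and $\beta-\theta_{l-1}$ are at least $\delta/2$. The other two satisfy $\beta-\theta_k>\vartheta-\theta_k$ and $\theta_l-\alpha>\theta_l-\vartheta$, and all slopes that occur lie in $[\theta_k,\theta_l]$. Hence all four limits are $O(\delta)$.

We now fix $\delta$ so small that the $O(\delta)$ terms in Steps~4 and~6 are less than $\varepsilon'$ and less than a third of the smallest gap in $\Theta'$. Only finitely many inequalities are then required, and each holds strictly in the limit. So they all hold for sufficiently small $\varepsilon$. The data~\eqref{E-new} are rational, which completes the induction.
\end{proof}

\section{Some questions}\label{S-questions}

1. \textbf{Arbitrary polyhedra.} Does Theorem~\ref{T-main} hold without the restriction on vertex degrees? Our induction attaches triangles, so apart from \textbf{(m1)} it involves only open conditions. A second cell with four or more sides would impose coplanarity equations on both lifts, and we have not been able to satisfy these in general while keeping the pair adapted.

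\medskip\noindent
2. \textbf{Simple polytopes in higher dimensions.} The proof of Theorem~\ref{T-high} needs a projectively rigid hexagonal face in the dual, so the counterexamples are not simple. Does every simple $4$-polytope have a realization with an inscribed dual?

\medskip\noindent
3. \textbf{Size of the coordinates.} Each extension in Section~\ref{S-proof} introduces a new scale, so the resulting integers can be very large. Can $P$ and $Q$ be chosen with coordinates whose number of digits is polynomial in the number of facets?

\end{document}
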